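\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\re}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\NN}{\mathcal{N}}

\title[The sharp Vainberg method]{The Sharp Form of the Vainberg Method for Black Box Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galkowski proved that if the wave propagator of a black box scatterer gains derivatives at rate $L$, then there is a logarithmic resonance free region of every size less than $L$. His converse assumes polynomial resolvent bounds. We show that for every black box, in every dimension, the size of the resonance free region is exactly $L$ once a generic smooth real potential is added. The potential may be supported in any fixed shell around the scatterer, and it does not change $L$. This gives a converse in which no resolvent bound is assumed. We also find the optimal exponent in the resolvent estimate and a necessary and sufficient condition for the endpoint. An example shows that neither the genericity nor the loss at the endpoint can be removed.
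\end{abstract}

\maketitle

\section{Introduction}

Consider a self-adjoint operator $P$ that agrees with $-\Delta$ outside a ball in $\re^d$, such as the Laplacian outside an obstacle or on a manifold with cone points and a Euclidean end. Lax--Phillips \cite{LP} and Vainberg \cite{Va} showed that if singularities of waves leave every compact set, then each logarithmic neighborhood of the real axis contains only finitely many resonances. Tang--Zworski \cite{TZ2} carried this over to black boxes. Baskin--Wunsch \cite{BW} obtained some logarithmic region when waves only become gradually smoother. Galkowski \cite{Ga} then made the relation quantitative: a gain of $L$ derivatives per unit time gives a region of any size less than $L$, and a region in which the resolvent is polynomially bounded gives back the corresponding gain.

This leaves open whether the resonances themselves detect $L$. They are shown to do so for certain conic manifolds and delta potentials in \cite{Ga,HW}, under assumptions on the closed orbits. Here we show that they do so for every black box after a generic perturbation away from the scatterer. We also determine the best resolvent exponent in Galkowski's theorem and decide when its endpoint holds.

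\subsection{Resonance free regions and the optimal resolvent estimate}
We use the black box Hamiltonians of Sj\"ostrand--Zworski \cite{SZ}, as presented in \cite[Chapter 4]{DZ}. Let $d\geq1$ and
$$\mc H=\mc H_{R_0}\oplus L^2(\re^d\setminus B(0,R_0)).$$
The operator $P$ is self-adjoint on $\mc H$ and bounded below. Elements of its domain are in $H^2$ outside $B(0,R_0)$, and $P$ acts on them there as $-\Delta$. The domain contains the $H^2$ functions that vanish near $\overline{B(0,R_0)}$, and $1_{B(0,R_0)}(P+i)^{-1}$ is compact. We assume neither a bound on the number of resonances nor time reversal symmetry. Let $\mc D^s$ be the Sobolev scale of $P$, so that $\mc D^2$ is the domain.

A \emph{cutoff} is a real $\chi\in\Cc(\re^d)$ equal to $1$ near $\overline{B(0,R_0)}$. Put
$$U(t)=\frac{\sin t\sqrt P}{\sqrt P},\qquad R(\lambda)=(P-\lambda^2)^{-1},\qquad U_\chi=\chi U\chi,\qquad R_\chi=\chi R\chi.$$
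The poles of the continuation of $R_\chi$ from the upper half plane are the resonances. Since $R_\chi(-\bar\lambda)=R_\chi(\lambda)^*$, we only consider $\Re\lambda>0$. We always write
$$\mu=\Re\lambda,\qquad \gamma=\max(0,-\Im\lambda),$$
and we set
$$\Omega(\omega)=\{\mu>2,\ \Im\lambda>-\omega(\mu)\},\qquad \Omega_\nu=\Omega(\nu\log\mu).$$
We say that $R$ is \emph{polynomially bounded} in $\Omega(\omega)$ if, for some $m$ and $M$, $R_\chi$ is holomorphic with $\|R_\chi\|\le\mu^M$ in $\Omega(\omega)\cap\{\mu>m\}$. When $\omega=O(\log\mu)$ this does not depend on $\chi$.

Fix $R_1>R_0$ and let $\mc C$ be the set of cutoffs supported in $B(0,R_1)$. For real $N>0$, let $T_N\in[0,\infty]$ be the infimum of the $T>0$ such that, for all $\chi\in\mc C$ and $s\geq0$,
$$U_\chi(t):\mc D^s\to\mc D^{s+N+1}\quad\text{is bounded, locally uniformly in }t\geq T.$$
The \emph{smoothing rate} of $P$ is
$$L=L(P):=\sup_{N>0}\frac N{T_N}\in[0,\infty].$$
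In the notation of \cite{Ga}, $L=\bar T^{-1}$. The main theorem of \cite{Ga} states that if every $T_N$ is finite and $\nu<L$, then for some $B$, $C$ and $m$,
\begin{equation}\label{e:res}
\|R_\chi(\lambda)\|_{\mc H\to\mc D^j}\le C|\lambda|^{j-1}e^{B\gamma},\qquad \lambda\in\Omega_\nu,\quad\mu>m,\quad j=0,1.
\end{equation}
Our first result identifies the best $B$.

\begin{theorem}\label{t:direct}
Let $P$ be a black box Hamiltonian.
\begin{enumerate}[(a)]
\item Suppose that for one $N>0$ and one open interval $I\subset(0,\infty)$, $U_\chi(t)$ maps $\mc H$ into $\mc D^{N+1}$ for all $t\in I$ and $\chi\in\mc C$. Then $L\geq N/\inf I$.
\item With the convention $\sup\emptyset=0$,
$$L=\lim_{N\to\infty}\frac N{T_N}=\sup\{\nu>0\mid R\text{ is polynomially bounded in }\Omega_\nu\}.$$
\item For $0<\nu<L$ the number
$$B_\nu:=\sup_{N>0}\Big(T_N-\frac N\nu\Big)$$
is finite. If $B>B_\nu$, then \eqref{e:res} holds for every $\chi\in\mc C$. If $0\le B<B_\nu$, then it fails for some $\chi\in\mc C$.
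\end{enumerate}
\end{theorem}

\begin{remark}
Local uniformity in $t$ is not written into the hypothesis of \cite{Ga}. By (a), it has no effect on $L$. By (b), $L$ does not depend on $R_0$ or $R_1$. For a Legendre transform relating norms of semigroups and resolvents, see Davies \cite{Da}.
\end{remark}

\subsection{Existence of resonances}
The size of the logarithmic resonance free region is
$$\rho(P):=\sup\{\nu\geq0\mid \Omega_\nu\text{ contains finitely many resonances of }P\}.$$
Thus $\rho(P)\geq L(P)$. Fix any shell
$$A=\{r_1<|x|<r_2\},\qquad R_0<r_1<r_2,$$
and let $\mc V$ be the Fr\'echet space of real $V\in C^\infty(\re^d)$ supported in $\overline A$. A property is \emph{generic} if it holds outside a meagre subset of $\mc V$. The following is our main result.

\begin{theorem}\label{t:main}
Let $P$ be a black box Hamiltonian. For every $V\in\mc V$ we have $\rho(P+V)\geq L(P+V)=L(P)$, and for generic $V\in\mc V$,
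$$\rho(P+V)=L(P).$$
In particular, if $L(P)<\infty$, then for generic $V$ the operator $P+V$ has resonances $\lambda_n$ with
$$\Re\lambda_n\to\infty,\qquad \frac{-\Im\lambda_n}{\log\Re\lambda_n}\to L(P).$$
\end{theorem}

The equivalence of \cite{Ga} can therefore be stated without the resolvent.

\begin{corol}
For $0<\tau\le\infty$ the following are equivalent: $L(P)\geq\tau$; $\rho(P+V)\geq\tau$ for all $V\in\mc V$; $\rho(P+V)\geq\tau$ for a nonmeagre set of $V\in\mc V$.
\end{corol}

The case $L=0$ is included in Theorem \ref{t:main}. For instance, a smooth metric with a trapped geodesic has $L=0$ by propagation of singularities. A generic $V$ then produces infinitely many resonances with $\Im\lambda=o(\log\Re\lambda)$, whatever the trapped set is.

Theorem \ref{t:main} comes from a statement about general regions, which also covers strips. Call $\omega:[2,\infty)\to\re$ \emph{admissible} if it is Lipschitz and $c\le\omega(\mu)\le C\log\mu$ for some $c,C>0$.

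\begin{theorem}\label{t:stable}
Let $P$ be a black box Hamiltonian and let $\omega$ be admissible.
\begin{enumerate}[(a)]
\item If the resolvent of $P+V$ is polynomially bounded in $\Omega(\omega)$ for one $V\in\mc V$, then this is so for every $V\in\mc V$.
\item If $P+V$ has finitely many resonances in $\Omega(\omega)$ for a nonmeagre set of $V\in\mc V$, then the resolvent of $P$ is polynomially bounded in $\Omega(\omega-\e)$ for every $\e>0$.
\end{enumerate}
\end{theorem}

The closest antecedent of (b) is Renardy's theorem \cite{Re} that the spectrum determines the growth of a Hilbert space semigroup after a generic bounded perturbation of the generator. It is a familiar fact that a small perturbation can create an eigenvalue wherever a resolvent is large. However, as Bony--Fujii\'e--Ramond--Zerzeri \cite{BFRZ} point out, that perturbation need not be a potential and need not be self-adjoint. They construct particular semiclassical operators whose resonances are unstable under a real potential. Generic potentials and subharmonicity were used by Christiansen--Hislop \cite{CH} for a different purpose, to count resonances in large discs.

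\subsection{The endpoint}
The region of size $L$ itself is governed by the growth of the constants in the smoothing estimates. The criterion is in the spirit of Pazy's theorem on differentiable semigroups \cite{Pa}.

\begin{theorem}\label{t:end}
Let $0<L<\infty$ and let $\chi$ be a cutoff. The following are equivalent.
\begin{enumerate}[(i)]
\item There is $C>0$ such that, for every integer $N\geq0$, $U_\chi$ is $C^N$ in norm on $t>N/L+C$ and satisfies $\|\partial_t^NU_\chi(t)\|\le Ce^{Ct}$ there.
\item There is $C$ such that $P+V$ has finitely many resonances in $\Omega(L\log\mu-C)$ for every $V\in\mc V$.
\item The same holds for a nonmeagre set of $V\in\mc V$.
\end{enumerate}
\end{theorem}

One might hope that $\rho(P)=L(P)$ for every $P$, that the conditions of Theorem \ref{t:end} always hold, or that $B$ in \eqref{e:res} can be chosen independently of $\nu$. One example rules out all three.

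\begin{theorem}\label{t:ex}
For $d\geq2$ there is a bounded, self-adjoint, compactly supported operator $Q$ on $L^2(\re^d)$ such that $P=-\Delta+Q$ satisfies
$$L(P)=1,\qquad \rho(P)=\infty,\qquad \lim_{\nu\uparrow1}B_\nu=\infty.$$
Moreover, if $\omega$ is admissible and $\omega(\mu)/\log\mu\to1$, then $P+V$ has infinitely many resonances in $\Omega(\omega)$ for generic $V\in\mc V$.
\end{theorem}

\begin{remark}
The operator $Q$ is not local, and we do not construct a differential operator with these properties. We also make no claim about almost every $V$ in a measure theoretic sense.
\end{remark}

\subsection{Organization of the paper}
Theorem \ref{t:direct} is proved in Section \ref{s:direct}. Section \ref{s:stable} reduces Theorems \ref{t:main} and \ref{t:stable} to Proposition \ref{p:key}, whose proof in Section \ref{s:key} is the main step. Section \ref{s:end} contains the proofs of Theorems \ref{t:end} and \ref{t:ex}.

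\section{Proof of Theorem \ref{t:direct}}\label{s:direct}

\subsection{Preliminaries}
The spectral theorem gives $\|R(\lambda)\|\le(2\mu\Im\lambda)^{-1}$ for $\Im\lambda>0$. Hence it is enough to work in \emph{logarithmic strips}
$$\{\mu\geq m,\ -\nu\log\mu\le\Im\lambda\le1\},$$
where we increase $m$ as needed. In such a strip $e^{C\gamma}$ is bounded by a power of $\mu$, and $O(\mu^{-\infty})$ will always refer to such strips. We write $\chi\prec\chi'$ if $\chi'=1$ near $\supp\chi$. We put $\hat v(\lambda)=\int e^{i\lambda t}v(t)\,dt$, and $H$ is the Heaviside function.

By interior elliptic regularity, interpolation and duality, cutoffs are bounded on every $\mc D^s$, and $[P,\chi]=-[\Delta,\chi]$ maps $\mc D^{s+1}$ to $\mc D^s$ for $s\geq0$. Outside the black box, waves travel at speed at most one.

Let $G=G(\lambda)$ be the free outgoing resolvent. We use two standard facts about it in logarithmic strips; see \cite{Va} and \cite[Section 3.1]{DZ}. First, if $\psi\in\Cc(\re^d)$ and $D>\operatorname{diam}\supp\psi$, then
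\begin{equation}\label{e:free}
\|\psi G\psi\|_{L^2\to H^j}\le C\mu^{j-1}e^{D\gamma},\qquad j=0,1,2.
\end{equation}
Second, the asymptotics of Hankel functions give
\begin{equation}\label{e:kernel}
G(x,y)=\lambda^{\frac{d-3}2}e^{i\lambda|x-y|}a(\lambda,|x-y|),\qquad a(\lambda,r)=c_dr^{\frac{1-d}2}+O(\mu^{-1}),
\end{equation}
with $c_d\neq0$. Here $a$ is holomorphic in $r$, and the estimate is locally uniform in $|\arg r|<\pi/4$. In oscillatory integrals we count $e^{-r\Im\lambda}$ as part of the amplitude. Each derivative of it costs only a factor $\log\mu$.

Let $\chi_0$ be a cutoff supported in $B(0,r)$ and put $\Gamma=[\Delta,\chi_0]$. Commuting $1-\chi_0$ with the Laplacian gives
\begin{equation}\label{e:glue}
R=(1-\chi_0)G+R(\chi_0-\Gamma G)=G(1-\chi_0)+(\chi_0+G\Gamma)R.
\end{equation}
Insert the second formula in the first. By \eqref{e:free} and elliptic regularity, we get $\|R_{\chi'}\|\le\mu^C(1+\|R_\chi\|)$ in logarithmic strips, for any two cutoffs. We also find that, when both variables are restricted to $|x|>r$,
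\begin{equation}\label{e:K}
R=G+K,\qquad K=G\mc TG,\qquad \mc T=-(1-\chi_0)\Gamma-\Gamma R\Gamma,
\end{equation}
and
\begin{equation}\label{e:T}
\|\mc T\|_{H^1(B(0,r))\to L^2(B(0,r))}\le\mu^C(1+\|R_\chi\|).
\end{equation}

\subsection{Smoothing and the Fourier transform in time}
Let $I\subset(0,\infty)$ be open. We say that $U_\chi$ \emph{gains $N$ on $I$} if
$$\|\widehat{\varphi U_\chi}(\tau)\|\le C_\varphi\la\tau\ra^{-N-1},\qquad \tau\in\re,\quad\varphi\in\Cc(I).$$
If also $\supp\varphi\subset(0,b)$, the Phragm\'en--Lindel\"of principle in each half plane then gives
\begin{equation}\label{e:PW}
\|\widehat{\varphi U_\chi}(\lambda)\|\le C\la\lambda\ra^{-N-1}e^{b\gamma}.
\end{equation}

\begin{lemma}\label{l:gain}
Let $0<N'<N$.
\begin{enumerate}[(a)]
\item If $\|U_\chi(t)\|_{\mc H\to\mc D^{N+1}}$ is locally bounded on $I$, then $U_\chi$ gains $N'$ on $I$.
\item If $U_\chi$ gains $N$ on $(T,\infty)$ for every $\chi\in\mc C$, then $T_{N'}\le T$.
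\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $\widehat{\varphi U_\chi}(\tau)$ is $O(1)$ from $\mc H$ to $\mc D^{N+1}$. By integration by parts it is $O(\la\tau\ra^{-k-1})$ from $\mc H$ to $\mc D^{-k}$. Interpolate and take $k$ large.

(b) Let $\chi\in\mc C$, $t_0>T$, $f\in\mc D^s$ and $u=U(t)\chi f$. Choose $\chi_1\in\mc C$ equal to $1$ near a closed ball $\overline{B(0,r)}\supset\supp\chi$. Let $\theta(t)$ pass smoothly from $0$ to $1$ within a short interval $(0,\eta)$. Then $q=[\partial_t^2,\theta]u$ lies in $H^s(\re;\mc H)$, and $q=\chi_1q$ if $\eta$ is small. By Duhamel's formula,
$$\chi_1u=(\varphi U_{\chi_1})*q\quad\text{near }t=t_0$$
for a suitable $\varphi\in\Cc((T,\infty))$. Let $\varphi_2\prec\varphi_1$ be supported close to $t_0$ and equal to $1$ near it. Plancherel's theorem gives
$$v:=\varphi_1\chi_1u\in H^{s+N+1}(\re;\mc H).$$
The spectral theorem gives $v\in H^{-k}(\re;\mc D^{s+k+1})$ for every $k$. Interpolating with $k$ large, we obtain $v\in L^2(\re;\mc D^{s+N'+1})\cap H^1(\re;\mc D^{s+N'})$. Therefore
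$$(\partial_t^2+P)(\varphi_2\chi u)=[\partial_t^2,\varphi_2]\chi v-\varphi_2[\Delta,\chi]v\in L^2(\re;\mc D^{s+N'}).$$
All these norms are at most $C\|f\|_{\mc D^s}$. Duhamel's formula now gives $\|\chi u(t)\|_{\mc D^{s+N'+1}}\le C\|f\|_{\mc D^s}$ for $t$ near $t_0$.
\end{proof}

\subsection{From the propagator to the resolvent and back}
The next lemma is a version of Vainberg's parametrix. We cut off in time only, so that no travel time is added to the exponent.

\begin{lemma}\label{l:par}
Given $\chi\in\mc C$ and $a>0$, there is $\chi_2\in\mc C$ with $\chi\prec\chi_2$ and the following property. If $\zeta\in C^\infty(\re)$ equals $1$ for $t\le a$ and $0$ for large $t$, then
\begin{equation}\label{e:par}
\chi R\chi_2(I+E)=\chi\,\widehat{H\zeta U_{\chi_2}},
\end{equation}
where $E(\lambda)$ is holomorphic and
$$\|E\|\le\|\widehat{\zeta''U_{\chi_2}}\|+2|\lambda|\,\|\widehat{\zeta'U_{\chi_2}}\|+O(\mu^{-\infty}).$$
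\end{lemma}

\begin{proof}
Choose $r<R_1$ with $\supp\chi\subset B(0,r)$ and $r^2+a^2>R_1^2$. Choose $\chi_0,\chi_1,\chi_2\in\mc C$, with values in $[0,1]$, such that $\chi\prec\chi_0\prec\chi_1\prec\chi_2$, $\supp\chi_0\subset B(0,r)$ and $\chi_1=1$ on $B(0,r)$. Put $F=[\partial_t^2,\zeta]U\chi_2$, which has compact support in time and space. From
$$(\partial_t^2+P)(H\zeta U\chi_2)=\delta(t)\chi_2+F$$
we get $\widehat{H\zeta U}\chi_2=R(\chi_2+\hat F)$. By \eqref{e:glue}, $\chi R(1-\chi_1)=-\chi R\Gamma G(1-\chi_1)$. Thus \eqref{e:par} holds with
$$E=\chi_1\hat F-\Gamma G(1-\chi_1)\hat F.$$
The first term equals $-\chi_1(\widehat{\zeta''U_{\chi_2}}+2i\lambda\widehat{\zeta'U_{\chi_2}})$.

For the second term, fix $f\in\mc H$ and put $u=U(t)\chi_2f$ and $w=(1-\chi_1)[\partial_t^2,\zeta]u$. For $x\in B(0,r)$,
\begin{equation}\label{e:out}
G(1-\chi_1)\hat Ff(x)=\iint e^{i\lambda t}G(x,y)w(t,y)\,dt\,dy.
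\end{equation}
The phase $t+|x-y|$ has differential $(1,-\theta)$, where $\theta=(x-y)/|x-y|$. On $\supp w$ we have $t\geq a$ and $|y|\geq r$, so $y\cdot\theta<0$. The backward ray associated with $\pm(1,-\theta)$ is $(t-s,y-s\theta)$, and along it $|y-s\theta|^2\geq r^2+s^2$. This ray stays where $u$ solves the free wave equation, and at $s=t$ it reaches a point near which $u=0$. By propagation of singularities, neither of $\pm(1,-\theta)$ is in the wavefront set of $w$ at $(t,y)$. Hence \eqref{e:out} is $O(\mu^{-\infty})$ in $C^\infty(B(0,r))$. The uniform boundedness principle turns this into an estimate in operator norm.
\end{proof}

\begin{lemma}\label{l:conv}
Let $B\geq0$ and $\nu>0$. Suppose that $R_\chi$ is holomorphic and $\|R_\chi\|\le C\mu^{\nu B-1}$ in $\Omega_\nu\cap\{\mu>m\}$. Then $U_\chi$ gains $N$ on $(B+N/\nu,\infty)$ for every $N>0$.
\end{lemma}

\begin{proof}
Put $a=B+N/\nu$ and let $\varphi\in\Cc((a,\infty))$. Taking adjoints, we may assume that $\tau$ is large and positive. For a fixed large $c$,
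$$\widehat{\varphi U_\chi}(\tau)=\frac1{2\pi}\int_{\Im z=c}\hat\varphi(\tau-z)R_\chi(z)\,dz.$$
For $\Im z\le c$ we have $|\hat\varphi(\tau-z)|\le C_k\la\tau-z\ra^{-k}e^{a\Im z}$. Push the part $\tau/2\le\Re z\le2\tau$ of the contour down to $\Im z=1-\nu\log(\tau/2)$. The lowered segment contributes $O(\tau^{\nu B-1-a\nu})=O(\tau^{-N-1})$. On the rest of the contour $|\tau-z|\geq\tau/2$, so it contributes $O(\tau^{-\infty})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:direct}]
Let $L^*$ be the last supremum in (b). Assume the hypothesis of (a), and take $(a,b)\subset I$ with $a>0$. Fix $\chi\in\mc C$ and let $\chi_2$ be given by Lemma \ref{l:par}. The sets on which $\|U_{\chi_2}(t)\|_{\mc H\to\mc D^{N+1}}\le n$ are closed, and they cover $(a,b)$ by the closed graph theorem. So one of them contains an open interval $I'\subset(a,b)$. Choose $\zeta$ with $\supp\zeta'\subset I'$. Lemma \ref{l:gain}(a) and \eqref{e:PW} give $\|E\|\le C\mu^{-N'}e^{b\gamma}$ for every $N'<N$. If $\nu<N/b$, it follows that for large $\mu$ there are no resonances in $\Omega_\nu$ and
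\begin{equation}\label{e:trunc}
\|R_\chi(\lambda)\|\le C\|\widehat{H\zeta U_{\chi_2}}(\lambda)\|,\qquad \lambda\in\Omega_\nu,\quad\Im\lambda\le1.
\end{equation}
Thus $L^*\geq N/b$, and so $L^*\geq N/\inf I$. In particular $L^*\geq L$.

Conversely, if the hypothesis of Lemma \ref{l:conv} holds for all $\chi\in\mc C$, then Lemma \ref{l:gain}(b) gives
\begin{equation}\label{e:TN}
T_N\le B+N/\nu\qquad\text{for all }N>0.
\end{equation}
For $\nu<L^*$ this applies with some $B$, as one sees by using a cutoff equal to $1$ on $B(0,R_1)$. Hence $\liminf N/T_N\geq L^*$. This proves (a) and (b). It also shows that $B_\nu<\infty$, and that \eqref{e:res} for all $\chi\in\mc C$ with $B\geq0$ forces $B\geq B_\nu$.

Finally, let $\nu<L$ and $B>B_\nu$. Note that $B_\nu\geq0$. Choose $\zeta$ so that \eqref{e:trunc} holds. By Lemma \ref{l:gain}(a), $U_{\chi_2}$ gains $N$ on $(B_\nu+N/\nu,\infty)$ for every $N>0$. Write $H\zeta=H\varphi_0+\sum_{i\geq1}\varphi_i$, a finite sum with smooth $\varphi_i$ and
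$$\supp\varphi_0\subset(-\infty,B),\qquad \supp\varphi_i\subset(t_i,t_i+B-B_\nu),\quad t_i>B_\nu.$$
One integration by parts bounds the contribution of $\varphi_0$ by $C\mu^{-1}e^{B\gamma}$. By \eqref{e:PW} and $\gamma\le\nu\log\mu$, the contribution of $\varphi_i$ is at most
$$C\mu^{-1-\nu(t_i-B_\nu)}e^{(t_i+B-B_\nu)\gamma}\le C\mu^{-1}e^{B\gamma}.$$
This is \eqref{e:res} for $j=0$. Elliptic regularity gives $\|R_\chi\|_{\mc H\to\mc D^2}\le C(1+|\lambda|^2\|R_{\chi'}\|)$ for $\chi\prec\chi'$, and the case $j=1$ follows by interpolation.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:stable}}\label{s:stable}

From now on we use \eqref{e:K} with a fixed $r\in(R_0,r_1)$. Let $R^V$ and $G^V$ be the resolvents of $P+V$ and $-\Delta+V$. Both operators are black boxes with a larger radius. For $V,W\in\mc V$, the resolvent identity gives
\begin{equation}\label{e:BS}
\begin{gathered}
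(I+WR^V)^{-1}=I-WR^{V+W}\quad\text{on }L^2(A),\\
R^{V+W}=R^V-R^V(I+WR^V)^{-1}WR^V,
\end{gathered}
\end{equation}
as identities between meromorphic functions. The same holds for $G^V$.

\begin{lemma}\label{l:GV}
For $V\in\mc V$, $G^V$ is polynomially bounded in every $\Omega_\nu$, and
$$G^V-G=O(\mu^{-\infty}):L^2(B(0,r))\to H^1(B(0,r)).$$
\end{lemma}

\begin{proof}
The wave kernel $U^V(t,x,y)$ of $-\Delta+V$ is smooth where $|t|\neq|x-y|$. Apply Lemma \ref{l:par} to $-\Delta+V$, with enlarged radii and with $\zeta'$ supported at large times. Then $E=O(\mu^{-\infty})$, so
$$\chi G^V\chi=\chi\widehat{H\zeta U^V}\chi+O(\mu^{-\infty}).$$
This gives the first assertion.

Let $r<r'<r_1$. By convexity there is $c>0$ such that $|x-z|+|z-y|\geq|x-y|+c$ whenever $|x|,|y|\le r'$ and $z\in\overline A$. For such $x,y$, Duhamel's formula and finite speed of propagation show that $U^V-U^0$ vanishes for $|t|<|x-y|+c$. So this difference is smooth on $\re\times B(0,r')^2$ and vanishes near $t=0$. The second assertion follows in $L^2$ on a ball slightly larger than $B(0,r)$, and then in $H^1$ by elliptic regularity.
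\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}(a)]
Suppose that $R^V$ is polynomially bounded in $\Omega(\omega)$, and let $W\in\mc V$. The derivation of \eqref{e:K} applies to the pair $R^V$, $G^V$. It gives $R^V=G^V+G^V\mc T^VG^V$ on $A$, with $\mc T^V$ polynomially bounded in the norm of \eqref{e:T}. Hence, on $L^2(A)$,
$$I+WR^V=(I+WG^V)(I+X),\qquad X=WG^{V+W}\mc T^VG^V.$$
The first factor has the polynomially bounded inverse $I-WG^{V+W}$. By Lemma \ref{l:GV}, $X$ is polynomially bounded and
$$X^2=WG^{V+W}\mc T^V(G^V-G^{V+W})\mc T^VG^V=O(\mu^{-\infty}).$$
So $(I+X)^{-1}=(I-X)(I-X^2)^{-1}$ is polynomially bounded. Now use \eqref{e:BS}.
\end{proof}

Part (b) rests on the following proposition, which is proved in Section \ref{s:key}.

\begin{prop}\label{p:key}
Let $\omega$ be admissible and $0<\e<\inf\omega$. Suppose there are $k$, $m$ and $\eta>0$ such that $P+V$ has no resonances in $\Omega(\omega)\cap\{\mu>m\}$ for all $V$ in
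$$\mc B=\{V\in\Cc(A;\re)\mid \|V\|_{C^k}\le\eta\}.$$
Then $R$ is polynomially bounded in $\Omega(\omega-\e)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:stable}(b)]
We may assume that $\e<\inf\omega$. Let $\mc F_m$ be the set of $V\in\mc V$ for which $P+V$ has no resonances in $\Omega(\omega)\cap\{\mu>m\}$.

This set is closed. Indeed, let $V_n\in\mc F_m$ converge to $V$. By \eqref{e:BS}, $\chi R^{V_n}\chi\to\chi R^V\chi$ uniformly on any small circle in the region that avoids the poles of $R^V$. The Laurent coefficients converge as well, so $R^V$ has no pole at the center of the circle.

By hypothesis, some $\mc F_m$ has nonempty interior. Since $\Cc(A;\re)$ is dense in $\mc V$, the interior contains some $V_0\in\Cc(A;\re)$. Then $P+V_0$ is a black box with a radius less than $r_2$. It satisfies the hypothesis of Proposition \ref{p:key} for a thinner shell $A'\subset A$ lying outside that radius. So $R^{V_0}$ is polynomially bounded in $\Omega(\omega-\e)$, and by part (a) so is $R$.
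\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Theorems \ref{t:direct}(b) and \ref{t:stable}(a) give $\rho(P+V)\geq L(P+V)=L(P)$. Let $\nu>L(P)$. By Theorem \ref{t:direct}(b), $R$ is not polynomially bounded in $\Omega(\nu\log\mu-1)$. By Theorem \ref{t:stable}(b), the set of $V$ for which $P+V$ has finitely many resonances in $\Omega_\nu$ is meagre. Take the union of these sets over rational $\nu>L(P)$.
\end{proof}

\section{Resolvent bounds from the absence of resonances}\label{s:key}

We now prove Proposition \ref{p:key}. The hypothesis first gives a bound on the eigenvalues of $VR$. Varying $V$, we deduce a bound on the product of the kernel $R(x,y)$ around any closed polygon in $A$. We then complete a given pair $(x,y)$ to a polygon on whose other sides the product is not small.

Throughout the section $\lambda\in\Omega(\omega-\e)$, $\Im\lambda\le1$ and $\mu$ is large. Since $0\in\mc B$, $R$ is holomorphic there. Fix a cutoff $\chi$ and put
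$$\NN=\NN(\lambda)=1+\|R_\chi(\lambda)\|.$$
Constants do not depend on $\lambda$. By \eqref{e:kernel}, \eqref{e:K} and \eqref{e:T}, the kernel of $K$ satisfies
\begin{equation}\label{e:Kj}
\|K\|_{C^j(\overline A\times\overline A)}\le C_j\mu^{C+j}\NN.
\end{equation}

\subsection{Eigenvalues and cycles}

\begin{lemma}\label{l:rad}
For $V\in\mc B$, the spectral radius of $VR(\lambda)$ on $L^2(A)$ is at most $\mu^C$, uniformly in $V$.
\end{lemma}

\begin{proof}
Since $\omega$ is Lipschitz, there is a fixed $\kappa>0$ such that the rectangle
$$|\Re z-\mu|\le\kappa,\qquad \Im\lambda-\kappa\le\Im z\le1$$
lies in $\Omega(\omega)\cap\{\Re z>m\}$. In that region $I+tVR(z)$ is invertible for $-1\le t\le1$, by \eqref{e:BS}. So the spectrum of $VR(z)$ lies in $\mathbb C\setminus\{w\in\re\mid|w|\geq1\}$. The function
$$\Phi(w)=\frac w{1+\sqrt{1-w^2}}$$
maps this slit plane into the unit disc. It satisfies $|\Phi(w)|\le|w|$ and $w=2\Phi/(1+\Phi^2)$.

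Let $s(z)<1$ be the spectral radius of $\Phi(VR(z))$. By Vesentini's theorem \cite{Ve}, the spectral radius of a holomorphic family of bounded operators is subharmonic. Thus $1-s$ is positive and superharmonic. On the top side of the rectangle $\|VR\|\le C/\mu$, so $1-s\geq\frac12$ there. The minimum principle gives
$$1-s(z)\geq\frac12\cos\frac{\pi(\Re z-\mu)}{2\kappa}\cdot\frac{\sinh\big(\pi(\Im z-\Im\lambda+\kappa)/2\kappa\big)}{\sinh\big(\pi(1-\Im\lambda+\kappa)/2\kappa\big)}.$$
Since $|\Im\lambda|\le C\log\mu$, we get $1-s(\lambda)\geq\mu^{-C}$. Every $w$ in the spectrum of $VR(\lambda)$ has $|w|\le2/(1-s(\lambda))$.
\end{proof}

For an $n\times n$ matrix $a$ and a cycle $c=(i_1\cdots i_l)$ of length $l\geq2$, put $a_c=a_{i_1i_2}\cdots a_{i_li_1}$. For $J\subset\{1,\dots,n\}$ with $|J|\geq2$, let $\Sigma_J(a)$ be the sum of $a_c$ over the cycles with vertex set $J$. The following elementary fact is close to the comparison of cycles and cycle sums in Lin--Sturmfels \cite{LS}.

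\begin{lemma}\label{l:alg}
We have $\max_c|a_c|^{1/|c|}\le C_n\max_J|\Sigma_J(a)|^{1/|J|}$.
\end{lemma}

\begin{proof}
We may assume that the diagonal of $a$ is zero and, by homogeneity, that the left side equals $1$. Let $h_i\geq1$ be the largest modulus of a product of entries along a path starting at $i$, the empty path included. This is finite because every cycle has $|a_c|\le1$. We have $|a_{ij}|h_j\le h_i$. Replacing $a_{ij}$ by $a_{ij}h_j/h_i$ changes no $a_c$, so we may also assume that $|a_{ij}|\le1$.

The matrices so normalized form a compact set, and it suffices to show that the right side does not vanish on it. Take a shortest cycle $c$ with $a_c\neq0$, and let $J$ be its vertex set. Any further nonzero entry $a_{ij}$ with $i,j\in J$ would produce a shorter such cycle. Hence $\Sigma_J(a)=a_c\neq0$.
\end{proof}

\begin{lemma}\label{l:cyc}
Let $n\geq2$. Uniformly on each compact set of $n$-tuples of distinct points of $A$,
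$$|R(x_1,x_2)R(x_2,x_3)\cdots R(x_n,x_1)|\le\mu^C\NN^{1/2}.$$
\end{lemma}

\begin{proof}
Fix $0<p<1$, to be chosen in terms of $n$, $d$ and $k$. By \eqref{e:Kj}, the singular values of $K$ on $L^2(A)$ satisfy $s_i(K)\le C_j\mu^{C+j}\NN i^{-j/d}$. Taking $j>d/p$ gives
$$\sum_i\log(1+s_i(K))\le p^{-1}\sum_is_i(K)^p\le\mu^C\NN^p.$$
For $V\in\mc B$ and complex $|t|\le\mu^{-C_0}$, with $C_0$ large, consider
$$D(t)=\det\big((I+tVG)^{-1}(I+tVR)\big)=\det\big(I+t(I+tVG)^{-1}VK\big).$$
This function is holomorphic, $D(0)=1$, and $\log|D|\le\mu^C\NN^p$. By Lemma \ref{l:rad} it has no zeros. The $n$th Taylor coefficient of $\log D$ is $(-1)^{n-1}\tau_n(V)/n$, where
$$\tau_n(V)=\tr\big((VR)^n-(VG)^n\big).$$
The Borel--Carath\'eodory inequality and homogeneity therefore give
$$|\tau_n(V)|\le\mu^C\NN^p\|V\|_{C^k}^n,\qquad V\in\Cc(A;\re).$$

Let $\Sigma_R(x_1,\dots,x_n)$ be the sum over all $n$-cycles for the matrix $(R(x_i,x_j))$, and define $\Sigma_G$ in the same way. If $V_1,\dots,V_n$ have disjoint supports, then the coefficient of $t_1\cdots t_n$ in $\tau_n(\sum t_iV_i)$ is $n\int(\Sigma_R-\Sigma_G)\prod V_i(x_i)\,dx$. By polarization, when $\prod\supp V_i$ lies close to our compact set,
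\begin{equation}\label{e:pol}
\Big|\int\Sigma_R\prod V_i(x_i)\,dx\Big|\le\mu^C\NN^p\prod\|V_i\|_{C^k}.
\end{equation}

Fix an integer $j\geq n/p$. Choose a real $\phi\in\Cc(\re^d)$ with integral $1$ whose moments of orders $1,\dots,j-1$ vanish. Use \eqref{e:pol} with
$$V_i=\delta^{-d}\phi((\cdot-x_i)/\delta),\qquad \delta=\mu^{-1}\NN^{-p}.$$
By Taylor's formula and \eqref{e:Kj}, the integral differs from $\Sigma_R(x_1,\dots,x_n)$ by at most $\delta^j\mu^{C+j}\NN^n\le\mu^C$. Thus
$$|\Sigma_R(x_1,\dots,x_n)|\le\mu^C\NN^{p(1+n(d+k))}\le\mu^C\NN^{1/(2n)}$$
if $p$ is small. The same bound holds for every subtuple of at least two points. Lemma \ref{l:alg} completes the proof.
\end{proof}

\subsection{Crossing the real axis}
Fix disjoint closed shells $A_1,A_2\subset A$, centered at the origin and with nonempty interiors. We first control the whole cut-off resolvent by its exterior part. For estimates of this kind, see Bony--Petkov \cite{BP}.

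\begin{lemma}\label{l:flux}
If $\Im\lambda\neq0$, then
$$\NN\le\mu^C|\Im\lambda|^{-2}\Big(1+\sup_{A_1\times A_2}|R(x,y)|\Big).$$
\end{lemma}

\begin{proof}
Let $\tilde R$ be the bounded inverse of $P-\lambda^2$ on $\mc H$. Then $\|\tilde R\|_{\mc H\to\mc D^2}\le C\mu/|\Im\lambda|$. Choose cutoffs $\chi_i$ with $\nabla\chi_i$ supported in the interior of $A_i$, and put $\Gamma_i=[\Delta,\chi_i]$. Both $R$ and $\tilde R$ are left inverses of $P-\lambda^2$ on compactly supported elements of $\mc D^2$. Hence $\chi_1R=\tilde R(\chi_1-\Gamma_1R)$ and $R\chi_2=(\chi_2+R\Gamma_2)\tilde R$, so that
$$\chi_1R\chi_2=\tilde R\chi_1\chi_2-\tilde R\Gamma_1\chi_2\tilde R-\tilde R\Gamma_1R\Gamma_2\tilde R.$$
By elliptic regularity, $\|\Gamma_1R1_{A_2}\|\le C\mu^2\sup_{A_1\times A_2}|R(x,y)|$. A change of cutoff costs only a power of $\mu$.
\end{proof}

Negative powers of $|\Im\lambda|$ are removed by a standard device. Fix $0<\kappa<\min(1,\inf\omega-\e)$ and $q\in\mathbb N$. On the circle $|z-\mu|=\kappa$ we have $|(z-\mu)^2-\kappa^2|=2\kappa|\Im z|$. Applying the maximum principle to $((z-\mu)^2-\kappa^2)^qR_\chi(z)$, we obtain
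\begin{equation}\label{e:lev}
\sup_{|z-\mu|\le\kappa/2}\NN(z)\le C\sup_{|z-\mu|=\kappa}|\Im z|^q\NN(z).
\end{equation}

\begin{lemma}\label{l:axis}
Let $d\geq2$. If $|\Im\lambda|\le\mu^{-2}$, then $\NN\le C\mu$.
\end{lemma}

\begin{proof}
We first prove an exponential bound. We use propagation of smallness for analytic functions, in the following form. Let $Z$ be a compact connected subset of $\re^n$, let $\mc U$ be a complex neighborhood of $Z$, and let $c>0$. Then there are $C$ and $0<\theta<1$ such that
\begin{equation}\label{e:small}
\sup_Z|f|\le C\big(\sup_Y|f|\big)^\theta\big(\sup_{\mc U}|f|\big)^{1-\theta}
\end{equation}
for all $f$ holomorphic in $\mc U$ and all $Y\subset Z$ of Lebesgue measure at least $c$. For balls this is due to Vessella \cite{Vs}; see also \cite[Theorem 4]{AEWZ}. The stated form follows by a chain of balls.

Take $Z=\overline A\times\overline A$, which is connected because $d\geq2$. By \eqref{e:kernel}, \eqref{e:K} and \eqref{e:T}, $K(x,y)$ extends holomorphically to a fixed complex neighborhood of $Z$, where $|K|\le e^{C\mu}\NN$. By Lemma \ref{l:cyc} with $n=2$, for each $(x,y)\in A_1\times A_2$ one of $|K(x,y)|$ and $|K(y,x)|$ is at most $\mu^C\NN^{1/4}$. So this bound holds on a set of measure at least $|A_1||A_2|$, and \eqref{e:small} gives
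$$\sup_Z|K|\le e^{C\mu}\NN^{1-3\theta/4}.$$
Together with Lemma \ref{l:flux}, this yields $\NN\le e^{C\mu}|\Im\lambda|^{-q}$ for a fixed integer $q$. By \eqref{e:lev}, $\NN\le e^{C\mu}$ for $|\Im\lambda|\le\kappa/2$.

We finish as in the semiclassical maximum principle of Tang--Zworski \cite{TZ1}. Take the disc of radius $\kappa/4$ whose top point is $\mu+2i\mu^{-2}$. On the arc of its boundary where $\Im z\geq\mu^{-2}$, the spectral theorem gives $\|R_\chi(z)\|\le C\mu$. The rest of the boundary is at distance at least $c/\mu$ from the top point, while $\lambda$ is within $3\mu^{-2}$ of that point. By the formula for the Poisson kernel, the rest has harmonic measure $O(1/\mu)$ at $\lambda$. Since $\log\|R_\chi\|$ is subharmonic, $\log\|R_\chi(\lambda)\|\le\log\mu+C$.
\end{proof}

\subsection{Closing the cycle}

\begin{lemma}\label{l:ret}
Let $d\geq2$. There is $M>0$ with the following property. For every $N$ there is $m_N$ such that, if $\mu\geq m_N$ and $\Im\lambda\neq0$, then
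$$\NN\le\mu^N\quad\Longrightarrow\quad\NN\le\mu^M|\Im\lambda|^{-4}.$$
\end{lemma}

\begin{proof}
Call two distinct points of $A$ \emph{linked} if the line through them misses $\overline{B(0,r)}$. This is an open symmetric relation, and every point is linked to nearby points in a tangential direction. Since $A$ is connected, any two points are joined by a chain of linked points.

Fix $(x,y)\in A_1\times A_2$. Take a shortest chain from $y$ to $x$, and insert one more point on its first segment, close to $y$. We obtain distinct points $y=z_0,z_1,\dots,z_n=x$ of $A$, with consecutive points linked and with $z_1$ between $z_0$ and $z_2$. Put $c_0=(1-r^2/r_1^2)^{1/2}$. Choose disjoint closed balls $Z_i\subset A$ centered at these points. We take them so small that, for all $z_i\in Z_i$, consecutive points are linked and
\begin{equation}\label{e:straight}
\big|\nabla_{z_1}(|z_1-z_0|+|z_1-z_2|)\big|\le c_0.
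\end{equation}

Let $\psi\geq0$ be smooth, supported in $Z_1\times\dots\times Z_{n-1}$, and of integral $1$. We claim that, uniformly in $z_0\in Z_0$ and $z_n\in Z_n$,
\begin{equation}\label{e:avg}
\int\psi\prod_{i=0}^{n-1}\frac{R(z_i,z_{i+1})}{G(z_i,z_{i+1})}\,dz_1\cdots dz_{n-1}=1+O(\mu^{-\infty})\NN^n.
\end{equation}
Write each factor as $1+K/G$ and expand. Consider the term in which $K/G$ occurs for the indices in a nonempty set $S$. By \eqref{e:K}, $K(z_i,z_{i+1})$ is the pairing of $G(z_i,x_i')G(y_i',z_{i+1})$ with the Schwartz kernel of $\mc T$. By \eqref{e:T}, that kernel is a distribution of fixed order and of size at most $\mu^C\NN$, supported in a fixed compact subset of $B(0,r)^2$. It is therefore enough to show that
$$\int\psi\prod_{i\in S}\frac{G(z_i,x_i')G(y_i',z_{i+1})}{G(z_i,z_{i+1})}\,dz_1\cdots dz_{n-1}=O(\mu^{-\infty})$$
in $C^\infty$ of the variables $x_i',y_i'\in B(0,r)$. By \eqref{e:kernel}, this follows if the phase
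$$\sum_{i\in S}\big(|z_i-x_i'|+|z_{i+1}-y_i'|-|z_i-z_{i+1}|\big)$$
has no critical point for $x_i',y_i'\in\overline{B(0,r)}$.

If $S$ omits some index, there is $1\le i\le n-1$ such that exactly one of $i-1$ and $i$ belongs to $S$. The phase then depends on $z_i$ through $|z_i-x'|-|z_i-z_{i\pm1}|$, with $|x'|\le r$. Its gradient can vanish only if $x'$ is on the line through $z_i$ and $z_{i\pm1}$, which is excluded. If $S$ contains every index, we differentiate in $z_1$. The gradients of $|z_1-y_0'|$ and $|z_1-x_1'|$ each have radial component at least $c_0$. By \eqref{e:straight}, the total gradient is again nonzero. This proves \eqref{e:avg}.

Suppose now that $\NN\le\mu^N$ and that $\mu$ is large in terms of $N$. By \eqref{e:avg} and \eqref{e:kernel}, for every $z_0\in Z_0$ and $z_n\in Z_n$ there are intermediate points $z_i\in Z_i$ with
$$\prod_{i=0}^{n-1}|R(z_i,z_{i+1})|\geq\frac12\prod_{i=0}^{n-1}|G(z_i,z_{i+1})|\geq\mu^{-C}.$$
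Lemma \ref{l:cyc} then gives $|R(z_n,z_0)|\le\mu^C\NN^{1/2}$, with $C$ independent of $N$. Finitely many sets $Z_n\times Z_0$ cover $A_1\times A_2$. So Lemma \ref{l:flux} gives $\NN\le\mu^C|\Im\lambda|^{-2}\NN^{1/2}$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
First let $d\geq2$. For $\Im\lambda\geq-\mu^{-2}$ we use Lemma \ref{l:axis} and the spectral theorem. Now follow the vertical segment from $\mu-i\mu^{-2}$ down to the boundary of $\Omega(\omega-\e)$. By Lemma \ref{l:ret} with $N=M+9$, the continuous function $\NN$ takes no value in $(\mu^{M+8},\mu^{M+9}]$ on this segment. At the top it is at most $C\mu$. Hence $\NN\le\mu^{M+8}$ on the whole segment.

Now let $d=1$ and $\Im\lambda<0$. By \eqref{e:K}, there is a $2\times2$ matrix $S$ such that, for $|x|,|y|>r$,
$$R(x,y)=\frac i{2\lambda}\Big(1_{\{xy>0\}}e^{i\lambda|x-y|}+S_{\sgn x,\sgn y}\,e^{i\lambda(|x|+|y|)}\Big).$$
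Apply Lemma \ref{l:cyc} to pairs of points on the same side and on opposite sides of the origin. It bounds $|S_{++}|^2$, $|S_{--}|^2$ and $|S_{+-}S_{-+}|$, and hence $|\det S|$, by $\mu^C\NN^{1/2}$.

For any $c\in\mathbb C^2$ there is $f$, compactly supported in $|x|>r_2$, such that $u=Rf$ equals $c_\pm e^{-i\lambda|x|}+(Sc)_\pm e^{i\lambda|x|}$ for $r<\pm x<r_2$. Since $P$ is symmetric and $\Im\lambda^2<0$, Green's formula gives $\sum_{x=\pm r_1}\Im(\bar u\,\partial_{|x|}u)\geq0$. With $\alpha=e^{-i\lambda r_1}c$ and $\beta=e^{i\lambda r_1}Sc$, this implies
$$\mu(|\beta|^2-|\alpha|^2)+2\gamma|\alpha||\beta|\geq0.$$
So $|\beta|\geq|\alpha|/2$, and the smaller singular value of $S$ is at least $\mu^{-C}$. Therefore $\|S\|\le\mu^C|\det S|\le\mu^C\NN^{1/2}$. Lemma \ref{l:flux} now gives $\NN\le\mu^C|\Im\lambda|^{-4}$. The same bound holds for $0<\Im\lambda\le1$ by the spectral theorem, and \eqref{e:lev} completes the proof.
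\end{proof}

\section{The endpoint}\label{s:end}

\subsection{Proof of Theorem \ref{t:end}}
Apply Theorem \ref{t:stable} with $\omega=\max(1,L\log\mu-C)$. It shows that (ii) and (iii) are each equivalent to $R$ being polynomially bounded in $\Omega(L\log\mu-C)$ for some $C$. We prove that this is equivalent to (i).

Suppose that such a bound holds with exponent $M\geq0$. In the sense of distributions on $t>0$,
$$\partial_t^NU_\chi(t)=\frac1{2\pi}\int_{\Im z=c}(-iz)^Ne^{-izt}R_\chi(z)\,dz$$
for large $c$. For $|\Re z|$ larger than a fixed constant, deform the contour to $\Im z=C+1-L\log|\Re z|$. The bounded part of the new contour contributes at most $C_1^{N+1}e^{ct}$. On the unbounded parts the integrand is at most $C_1^{N+1}e^{(C+1)t}|\Re z|^{N+M-Lt}$. This is integrable, uniformly, when $Lt\geq N+M+2$. In that range $C_1^N\le e^{C_2t}$, and (i) follows.

Conversely, assume (i) and put $t_N=N/L+C+1$. For large $\Im\lambda$, repeated integration by parts gives
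\begin{multline*}
R_\chi(\lambda)=\int_0^{t_0}e^{i\lambda t}U_\chi\,dt\\
+\sum_{N\geq0}\Big(\frac i\lambda\Big)^N\Big(\int_{t_N}^{t_{N+1}}e^{i\lambda t}\partial_t^NU_\chi\,dt+\frac i\lambda e^{i\lambda t_{N+1}}\partial_t^NU_\chi(t_{N+1})\Big).
\end{multline*}
The $N$th term is $O(\mu^{-N}e^{(\gamma+C)t_{N+1}})$, uniformly in $N$. So the series converges geometrically when $\gamma\le L\log\mu-C-L\log2$, and its sum is polynomially bounded there.\qed

\subsection{Proof of Theorem \ref{t:ex}}
The operator $Q$ will move a wave packet from the end of one segment to the start of the next, along longer and longer chains that never close up. This is a scattering version of the growing Jordan blocks in Zabczyk's example \cite{Za}.

\smallskip\noindent\emph{The operator.}
For $k\geq1$ and $0\le j\le k+1$, choose pairwise disjoint closed balls $\overline{B(p_{k,j},\delta_k)}$ in the unit ball of $\re^{d-1}$, with $\delta_k\le\frac14$ and $\delta_k\to0$. Choose $\psi_k\in\Cc(B(0,\delta_k))$ on $\re^d$ with $\psi_k\geq0$ and $\|\psi_k\|_{L^2}=1$. Put $\ell_0=1$ and $\ell_j=1+1/j$ for $j\geq1$. The frequencies $\mu_k$ will satisfy $\mu_1\geq4$, $\mu_{k+1}\geq4\mu_k$, and two further lower bounds given below. Define the packets of generation $k$ by
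\begin{align*}
f_{k,j}(x)&=e^{i\mu_kx_1}\psi_k(x-(0,p_{k,j})),&&1\le j\le k+1,\\
g_{k,j}(x)&=e^{i\mu_kx_1}\psi_k(x-(\ell_j,p_{k,j})),&&0\le j\le k.
\end{align*}
All packets have disjoint supports, so they form an orthonormal basis of their closed span $\mc E$. Let $Q$ exchange $g_{k,j}$ and $f_{k,j+1}$, and let it vanish on $\mc E^\perp$. Then $P=-\Delta+Q$ is a black box with $R_0=4$.

Let $\Pi$ be the orthogonal projection onto $\mc E$, and put $\mc M=\Pi G\Pi$. Wherever $Q+\mc M$ is invertible on $\mc E$, there is no resonance, and the resolvent identity gives
\begin{equation}\label{e:krein}
R=G-G\Pi(Q+\mc M)^{-1}\Pi G,\qquad (Q+\mc M)^{-1}=Q-QRQ.
\end{equation}
Given $\lambda$, let $k$ be determined by $\mu_k/2\le\mu<\mu_{k+1}/2$. Split the matrix of $\mc M$ as $D+Z+E$. Here $D$ is the diagonal, $Z$ consists of the entries
$$b_j=\la Gf_{k,j},g_{k,j}\ra,\qquad 1\le j\le k,$$
and $E$ is the rest.

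\smallskip\noindent\emph{The terms $E$ and $D$.}
By \eqref{e:kernel}, an entry of $E$ between packets of frequencies $\mu'$ and $\mu''$ is an oscillatory integral with phase $\mu|x-y|-\mu'x_1+\mu''y_1$. On its support, either $(x-y)/|x-y|\neq e_1$, or else $\mu'=\mu''$ and $\mu\notin(\mu'/2,2\mu')$. In both cases the gradient of the phase is at least $c\Lambda$, where $\Lambda=\mu+\mu'+\mu''$ and $c>0$ depends only on the two supports.

Let $n$ be the maximum of $k$ and the two generations, so that $\Lambda\geq\max(\mu,\mu_n/2)$. If $|\Im\lambda|\le k\log\mu$, then integration by parts bounds the entry by
$$C_n\Lambda^{-n^2-1}\le2C_n\mu_n^{-1}\mu^{-k^2},$$
with $C_n$ independent of the choice of frequencies. The number of entries with a given $n$ is bounded in terms of $n$. Taking each $\mu_n$ large enough and summing, we get
\begin{equation}\label{e:E}
\|E\|\le\mu^{-k^2}\qquad\text{when }|\Im\lambda|\le k\log\mu.
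\end{equation}

Next, $\|D\|\to0$ in every logarithmic strip. Indeed, given $\nu$, fix $\delta<1/(3\nu)$. For packets of radius less than $\delta$, \eqref{e:free} and translation invariance bound the diagonal entry by $C\mu^{-1+3\delta\nu}$. Only finitely many packets $\phi$ remain. For these we iterate the identity $G\phi=-\lambda^{-2}(\phi+G\Delta\phi)$ and then use \eqref{e:free}.

\smallskip\noindent\emph{Absence of resonances.}
Fix a logarithmic strip and let $\mu$, and hence $k$, be large. Then $Y=(Q+D)^{-1}=Q+o(1)$ preserves each of the planes spanned by $g_{n,j}$ and $f_{n,j+1}$. In generation $k$, the operator $Z$ maps the plane with index $j-1$ into the plane with index $j$. Hence
\begin{equation}\label{e:nil}
(Q+D+Z)^{-1}=\sum_{n=0}^kY(-ZY)^n.
\end{equation}
This has norm at most $\mu^{Ck}$, where $C$ depends only on the strip. By \eqref{e:E}, $Q+\mc M$ is invertible for large $k$, and its inverse differs from \eqref{e:nil} by $O(\mu^{2Ck-k^2})=o(1)$. Thus $\rho(P)=\infty$.

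\smallskip\noindent\emph{The upper bound on the resolvent.}
Let $\nu<1$ and choose $\ell$ with $1<\ell<1/\nu$. For $j$ larger than a fixed $j_0$ and for large $k$, \eqref{e:free} gives $|b_j|\le C\mu^{-1+\nu\ell}\le\frac14$. The other $b_j$ are bounded by $\mu^C$. The norm of the $n$th term of \eqref{e:nil} is at most $2^{n+1}$ times the largest product of $n$ consecutive $|b_j|$. So it is at most $2^{-n}\mu^{C'}$, with $C'$ independent of $n$ and $k$. By \eqref{e:krein}, $R$ is polynomially bounded in $\Omega_\nu$. Therefore $L\geq1$.

\smallskip\noindent\emph{The lower bound on the resolvent.}
Let $\lambda=\mu_k-i\nu\log\mu_k$ with $0\le\nu\le1$. Put $w_k(z)=\int\psi_k(y)\psi_k(y+z)\,dy$. Then $w_k\geq0$, $w_k(0)=1$, and $w_k$ is supported in $|z|\le\frac12$. We have
$$b_j=\int G(z,0)e^{-i\mu z_1}w_k(z-\ell_je_1)\,dz.$$
The phase $|z|-z_1$ has a nondegenerate critical point in the variables $(z_2,\dots,z_d)$ at $0$. Stationary phase gives, with $c\neq0$,
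$$b_j=\frac c\mu\,e^{\gamma\ell_j}\Big(\int e^{\gamma s}w_k(se_1)\,ds+O_k\big(\mu^{-1}e^{\gamma/2}(\log\mu)^C\big)\Big).$$
The integral is at least $\int_0^\infty w_k(se_1)\,ds>0$, and $e^{\gamma/2}\le\mu^{1/2}$. We may therefore take $\mu_k$ so large that $|b_j|\geq\mu^{\nu\ell_j-1-1/k}$ for all $j\le k$ and $0\le\nu\le1$.

For fixed $n$, the entry of \eqref{e:nil} from $g_{k,0}$ to $f_{k,n+1}$ has modulus $(1+o(1))|b_1\cdots b_n|$. By \eqref{e:krein}, as $k\to\infty$,
$$1+\|R_\chi(\mu_k-i\nu\log\mu_k)\|\geq\mu_k^{\,\nu(1+\frac12+\dots+\frac1n)-(1-\nu)n-o(1)}.$$
Since the harmonic series diverges, the exponent of any polynomial bound in $\Omega_\nu$ tends to infinity as $\nu\uparrow1$. By Theorem \ref{t:direct}, $L=1$ and $B_\nu\to\infty$.

Finally, let $\omega(\mu)/\log\mu\to1$. For every $\nu<1$, the region $\Omega(\omega-1)$ contains the part of $\Omega_\nu$ where $\mu$ is large. So $R$ is not polynomially bounded in $\Omega(\omega-1)$, and the last assertion follows from Theorem \ref{t:stable}(b).\qed

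\begin{thebibliography}{99}

\bibitem{AEWZ} J. Apraiz, L. Escauriaza, G. Wang and C. Zhang, Observability inequalities and measurable sets, \emph{J. Eur. Math. Soc.} 16 (2014); arXiv:1202.4876.

\bibitem{BW} D. Baskin and J. Wunsch, Resolvent estimates and local decay of waves on conic manifolds, \emph{J. Differential Geom.} 95 (2013); arXiv:1209.4883.

\bibitem{BFRZ} J.-F. Bony, S. Fujii\'e, T. Ramond and M. Zerzeri, An example of resonance instability, arXiv:2005.10035.

\bibitem{BP} J.-F. Bony and V. Petkov, Semiclassical estimates of the cut-off resolvent for trapping perturbations, \emph{J. Spectr. Theory} 3 (2013); arXiv:1201.5573.

\bibitem{CH} T. Christiansen and P. D. Hislop, The resonance counting function for Schr\"odinger operators with generic potentials, \emph{Math. Res. Lett.} 12 (2005).

\bibitem{Da} E. B. Davies, Semigroup growth bounds, \emph{J. Operator Theory} 53 (2005), 225--249.

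\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, Grad. Stud. Math. 200, Amer. Math. Soc., 2019.

\bibitem{Ga} J. Galkowski, A quantitative Vainberg method for black box scattering, \emph{Comm. Math. Phys.} 349 (2017); arXiv:1511.05894.

\bibitem{HW} L. Hillairet and J. Wunsch, On resonances generated by conic diffraction, \emph{Ann. Inst. Fourier} 70 (2020); arXiv:1706.07869.

\bibitem{LP} P. D. Lax and R. S. Phillips, \emph{Scattering Theory}, 2nd ed., Academic Press, 1989.

\bibitem{LS} S. Lin and B. Sturmfels, Polynomial relations among principal minors of a $4\times4$-matrix, \emph{J. Algebra} 322 (2009).

\bibitem{Pa} A. Pazy, On the differentiability and compactness of semi-groups of linear operators, \emph{J. Math. Mech.} 17 (1968).

\bibitem{Re} M. Renardy, Spectrally determined growth is generic, \emph{Proc. Amer. Math. Soc.} 124 (1996), 2451--2453.

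\bibitem{SZ} J. Sj\"ostrand and M. Zworski, Complex scaling and the distribution of scattering poles, \emph{J. Amer. Math. Soc.} 4 (1991).

\bibitem{TZ1} S.-H. Tang and M. Zworski, From quasimodes to resonances, \emph{Math. Res. Lett.} 5 (1998).

\bibitem{TZ2} S.-H. Tang and M. Zworski, Resonance expansions of scattered waves, \emph{Comm. Pure Appl. Math.} 53 (2000).

\bibitem{Va} B. R. Vainberg, \emph{Asymptotic Methods in Equations of Mathematical Physics}, Gordon and Breach, 1989.

\bibitem{Ve} E. Vesentini, On the subharmonicity of the spectral radius, \emph{Boll. Un. Mat. Ital.} (4) 1 (1968).

\bibitem{Vs} S. Vessella, A continuous dependence result in the analytic continuation problem, \emph{Forum Math.} 11 (1999).

\bibitem{Za} J. Zabczyk, A note on $C_0$-semigroups, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} 23 (1975).

\end{thebibliography}

\end{document}
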